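# Short proofs for the braid group of $\mathbb Z^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krammer proved that the braid group of $\mathbb Z^n$ is a pseudo-Garside group, that pseudo-Garside groups have a greedy normal form, and that the braid group of $\mathbb Z^n$ has a small presentation. We give short, self-contained proofs of all three results. The lattice property follows from an explicit recursion: the leading linear form of the join of two lexicographic orders is always one of three given forms. The normal form follows from an action on sequences. The presentation is obtained in a stronger form, in which commutation relations replace Krammer's braid relations.

## 1. Results and background

### 1.1 The theorems

We use the setting of Krammer [K]. Let $H\subset G$ be groups, let $\delta\in G$, and let $\le$ be a partial order on $G/H$. Write $a\lesssim b$ for $aH\le bH$. The partial product $a*b$ is defined when $a\lesssim ab$, and then equals $ab$. These data form a *pseudo-Garside germ* if the following hold.

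- **(PG1)** $G/H$ is a lattice with least element $H$ and greatest element $\delta H$.
- **(PG2)** $(a*b)*c$ is defined if and only if $a*(b*c)$ is.
- **(PG3)** $a\lesssim b$ if and only if $\delta a\delta^{-1}\lesssim\delta b\delta^{-1}$.

The monoid $B^+$ and the group $B$ of the germ have generators $r(a)$ for $a\in G$. The relations are $r(1)=1$, and $r(a)r(b)=r(ab)$ whenever $a*b$ is defined. Put $\Delta=r(\delta)$ and $\partial a=a^{-1}\delta H$.

A sequence $(x_1,\dots,x_\ell)$ in $G$ is *greedy* if $\partial x_i\wedge x_{i+1}H=H$ for all $i<\ell$. It is *strongly greedy* if moreover $x_\ell\notin H$ when $\ell\ge2$, and $x_1\ne1$ when $\ell=1$. It is *strongly equivalent* to the sequences $(h_{i-1}^{-1}x_ih_i)_i$ with $h_i\in H$ and $h_0=h_\ell=1$. Remark 3 checks that these definitions agree with those of [K].

In the main example, $G=\mathrm{GL}(n,\mathbb Z)$ acts on row vectors from the right. Write $v>0$ if the first nonzero coordinate of $v$ is positive. Let $H$ be the stabiliser of this order, which is the upper unitriangular group. Put $\delta=-1$ and
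$$N(g)=\{v\in\mathbb Z^n: v>0>vg\},\qquad aH\le bH\iff N(a)\subset N(b).$$

**Theorem A.** *These data form a pseudo-Garside germ.*

Its group is the *braid group of $\mathbb Z^n$*.

**Theorem B.** *For any pseudo-Garside germ with $H\ne G$, every element of $B$ can be written*
$$\Delta^k r(x_1)\cdots r(x_\ell),\qquad k\in\mathbb Z,\ \ell\ge0,$$
*with $(x_1,\dots,x_\ell)$ strongly greedy and $x_1\notin\delta H$ if $\ell>0$. The integer $k$ is unique, and the sequence is unique up to strong equivalence.*

*Likewise, every element of $B^+$ is $r(x_1)\cdots r(x_\ell)$ for a strongly greedy sequence, unique up to strong equivalence.*

The hypothesis $H\ne G$ is tacit in [K]: without it, uniqueness of $k$ already fails for the trivial group. It holds in the main example for all $n\ge1$.

Return to the main example, with $n\ge2$. Let $s_j$ change the sign of the $j$-th coordinate. Let $G_i$ be the copy of $\mathrm{GL}(2,\mathbb Z)$ on coordinates $i,i+1$. Let $H_i=G_iH=HG_i$ be the group of block upper triangular matrices with a $2\times2$ block in these positions and all other diagonal entries $1$. Put $S=H_1\cup\dots\cup H_{n-1}$.

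**Theorem C.** *The monoid $B^+$, and hence the group $B$, is presented by generators $[x]$ for $x\in S$ and the following relations.*

- **(R0)** $[1]=1$.
- **(R1)** $[x][y]=[xy]$ *if $x,y\in H_i$ and $x*y$ is defined.*
- **(R2)** $[x][y]=[y][x]$ *if $x\in G_i$, $y\in G_j$ and $|i-j|>1$.*
- **(R3)** $[x][s_j]=[s_j][x]$ *if $x\in G_i$ and $j\notin\{i,i+1\}$.*

In place of (R3), Krammer's presentation has all the braid relations

- **(S3)** $[x_1][y_1][x_2]=[y_2][x_3][y_3]$, where $x_k\in G_i$, $y_k\in G_{i+1}$, and $x_1*y_1*x_2$ and $y_2*x_3*y_3$ are defined and equal.

We deduce his presentation from Theorem C at the end of Section 4.

### 1.2 Earlier proofs and what is new

Theorems A and B, and the presentation with (S3), are due to Krammer [K]. Theorem B extends the normal form for braids that originates with Garside [G]. The proofs below use no result from the literature.

**The lattice.** The proof in [K, §2] has four stages.

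1. All total orders on a set form a lattice.
2. Piecewise linear subsets of $\mathbb Q^n$ are closed under Boolean operations and Minkowski sums.
3. By the classification of invariant orders on $\mathbb Q^n$, an order with piecewise linear positive cone is lexicographic.
4. Lexicographic orders on $\mathbb Q^n$ correspond to those on $\mathbb Z^n$.

The closure property and the classification are quoted without proof. The later account in [DDGKM, §XIV.3] also starts from arbitrary orders.

Proposition 1 replaces all four stages by one induction on the rank, which also computes the join. Inductive arguments of this general kind are known for finite structures, namely supersolvable arrangements [BEZ] and finite Coxeter groups [Ma, L]. I know of no earlier one for lexicographic orders.

**The normal form.** Krammer treats $B^+$ by a confluence argument and leaves the passage to $B$ to the reader. The later theory of Garside germs [DDM, DDGKM] allows units and infinite chains, and reaches the group through cancellativity and Ore's theorem.

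We let $B$ act directly on normal forms, following van der Waerden's method [W]. This needs neither confluence, cancellativity nor Ore's theorem. The ingredients are classical. Lemma 2 is the pair of head and tail identities of [Mi] and [DM, §3]. The carrying procedure goes back to Thurston [E, Ch. 9], and a related action on sequences appears in [P]. The contribution here is the short assembly, which handles units and negative powers together.

**The presentation.** The proof in [K, §5] uses matrix shapes, a rewriting system on types of words, and several nested inductions. Ours rests on one observation: a minimal word needs to change the leading form only once. To my knowledge, the reduction of (S3) to (R3) is new.

## 2. The lattice: proof of Theorem A

Let $L$ be a free abelian group of finite rank. An *order* on $L$ means a translation invariant total order. A *form* is a surjective homomorphism $L\to\mathbb Z$.

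Given a form $f$ and an order $p'$ on $\ker f$, let $(f;p')$ be the order that extends $p'$ and makes $v$ positive whenever $f(v)>0$. We call $f$ its *leading form*. The *lexicographic* orders are those built recursively in this way from the zero group. Since $L=\mathbb Zb\oplus\ker f$ whenever $f(b)=1$, these are exactly the usual lexicographic orders with respect to bases of $L$.

The restriction of a lexicographic order to a subgroup $K$ is lexicographic. Indeed, either $K\subset\ker f$, or $f|_K$ is a positive multiple of a form with kernel $K\cap\ker f$. In both cases induction on the rank of $L$ applies.

Fix a lexicographic order $>$ on $L$. Any order $p$ is determined by the set
$$N(p)=\{v:v>0,\ v<_p0\}.$$

**Proposition 1.** *The lexicographic orders on $L$, compared by inclusion of the sets $N(p)$, form a lattice.*

*Proof.* Reversing $p$ replaces $N(p)$ by its complement among the positive vectors. So it suffices to construct joins. We use induction on the rank, the case of rank zero being trivial.

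Let $p,q$ be lexicographic with leading forms $\alpha,\beta$, and let $\lambda$ be the leading form of $>$. Then $\alpha\le0$ on $N(p)$, $\beta\le0$ on $N(q)$, and $\lambda\ge0$ on both. Put
$$
f=\begin{cases}
\alpha&\text{if }\alpha\le0\text{ on }N(q),\\
\beta&\text{otherwise, if }\beta\le0\text{ on }N(p),\\
-\lambda&\text{otherwise.}
\end{cases}
$$
In every case:

(i) $f\le0$ on $N(p)\cup N(q)$.

We claim also:

(ii) If $t$ is a common upper bound of $p$ and $q$, then every $v>0$ with $f(v)<0$ lies in $N(t)$.

In the first two cases, such a $v$ already lies in $N(p)$ or $N(q)$. In the third case $\lambda(v)>0$, and there are $x\in N(p)$ and $y\in N(q)$ with $\beta(x)>0$ and $\alpha(y)>0$. Let $m$ be a large integer. If $\lambda(y)=0$, then
$$v=(v-my)+my\in N(p)+N(q).$$
The case $\lambda(x)=0$ is symmetric. Otherwise $w=\lambda(x)y-\lambda(y)x$ satisfies $\lambda(w)=0$ and $\alpha(w)>0>\beta(w)$, so
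$$2v=(v-mw)+(v+mw)\in N(p)+N(q).$$
In each case both summands are negative for $t$. Hence $v<_t0$, which proves (ii).

Let $K=\ker f$. By induction, $p|_K$ and $q|_K$ have a join $s'$, relative to the restriction of $>$. Put $s=(f;s')$, so that
$$N(s)=\{v>0:f(v)<0\}\cup N(s').$$
By (i), $s$ is an upper bound of $p$ and $q$. Let $t$ be another. Then $t|_K$ is an upper bound of $p|_K$ and $q|_K$, so $N(s')\subset N(t)$. Together with (ii), this gives $N(s)\subset N(t)$. ∎

*Proof of Theorem A.* Associate to $g\in G$ the order in which $v$ is positive when $vg>0$. This identifies $G/H$ with the set of lexicographic orders on $\mathbb Z^n$, so $G/H$ is a lattice. Its least and greatest elements are $H$ and $-H$. This proves (PG1). Axiom (PG3) holds because $-1$ is central.

The product $a*b$ is defined exactly when, for each $v\ne0$, the sequence $v,\ va,\ vab$ changes sign at most once. Hence each of $(a*b)*c$ and $a*(b*c)$ is defined exactly when every sequence $v,\ va,\ vab,\ vabc$ changes sign at most once. This proves (PG2). ∎

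## 3. The normal form: proof of Theorem B

In this section the germ is arbitrary, with $H\ne G$.

### 3.1 An action on cosets

For $h\in H$, both $a*h$ and $h*a$ are always defined. So is any product of two elements that equals $\delta$. Applying (PG2) with $c=(ab)^{-1}\delta$ therefore shows that $a*b$ is defined if and only if $b*c$ is. That is,
$$a*b\text{ is defined}\iff bH\le\partial a.\tag{1}$$
Moreover,
$$\xi\mapsto a\xi\ \text{ is an order isomorphism }[H,\partial a]\to[aH,\delta H].\tag{2}$$
Indeed, it is a bijection by (1). For $bH$ and $bdH$ in its domain, (PG2) says that $b*d$ is defined if and only if $(ab)*d$ is.

For $a\in G$ and $\xi\in G/H$, put
$$a\circ\xi=a(\partial a\wedge\xi).$$
Then $a\circ H=aH$ and $a\circ\delta H=\delta H$. For $h\in H$, (1) gives $\partial h=\delta H$, so $h\circ\xi=h\xi$. A pair $(x,y)$ is greedy exactly when $x\circ yH=xH$.

Suppose $y\in a\circ xH$ and $c=y^{-1}ax$. With $u=a^{-1}y$ we have $y=a*u$ and $x=u*c$. Hence, in $B^+$,
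$$r(a)r(x)=r(y)r(c).\tag{3}$$

**Lemma 2.** *Suppose $a*b$ is defined, $y\in b\circ xH$ and $z\in a\circ yH$. Then $z\in(ab)\circ xH$, and $(z^{-1}ay)*(y^{-1}bx)$ is defined.*

*Proof.* By (1), $b\,\partial(ab)=\partial a$ lies in $[bH,\delta H]$. So $\partial(ab)\le\partial b$ by (2). Put $u=b^{-1}y$, so that $uH=\partial b\wedge xH$. Using (2) again,
$$\partial a\wedge yH=b\bigl(\partial(ab)\wedge uH\bigr)=b\bigl(\partial(ab)\wedge xH\bigr).$$
Multiplying by $a$ proves the first claim. It also shows that $u'=(ab)^{-1}z$ satisfies $u'\lesssim u\lesssim x$. Thus
$$x=\bigl(u'*(z^{-1}ay)\bigr)*(y^{-1}bx),$$
and (PG2) gives the second claim. ∎

By the first claim, $\circ$ defines an action of $B^+$ on $G/H$.

### 3.2 An action on sequences

Choose a set $R$ of representatives for $G/H$ containing $1$ and $\delta$. Let $X$ be the set of infinite greedy sequences $x=(x_1,x_2,\dots)$ in $R$ that are eventually $1$. For $a\in G$, define $a\cdot x=(y_1,y_2,\dots)$ by passing a *carry* $c_i$ from left to right:
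$$c_0=a,\qquad y_i\in R\cap(c_{i-1}\circ x_iH),\qquad c_i=y_i^{-1}c_{i-1}x_i.$$
For large $i$ we have $c_i\in H$ and $y_i=1$. The new sequence is greedy, because (3) gives
$$y_i\circ y_{i+1}H=y_i\circ(c_i\circ x_{i+1}H)=c_{i-1}\circ(x_i\circ x_{i+1}H)=c_{i-1}\circ x_iH=y_iH.$$
So $a\cdot x\in X$.

Suppose $a*b$ is defined. Let $c_i$ be the carries for $b$ acting on $x$, and $d_i$ those for $a$ acting on $b\cdot x$. By Lemma 2 and induction on $i$, each $d_i*c_i$ is defined, these are the carries for $ab$ acting on $x$, and $(ab)\cdot x=a\cdot(b\cdot x)$. Also $1\cdot x=x$. So $B^+$ acts on $X$.

Since $\partial\delta=H$, we have $(\delta,x)\in X$ for every $x\in X$. The definition of the action gives directly
$$a\cdot x=(a,x)\quad\text{if }(a,x)\in X,\tag{4}$$
$$a\cdot(\delta,x)=\bigl(\delta,(\delta^{-1}a\delta)\cdot x\bigr).\tag{5}$$

Let $Y$ be the quotient of $\mathbb Z\times X$ by the identifications $(k,(\delta,x))=(k+1,x)$. Each class has exactly one representative $(k,x)$ with $x_1\ne\delta$. Put
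$$a\cdot(k,x)=\bigl(k,(\delta^{-k}a\delta^k)\cdot x\bigr).$$
This is well defined by (5), and it is an action of $B^+$ by (PG3). By (4), $\delta$ acts as the bijection $(k,x)\mapsto(k+1,x)$. Since
$$\delta=a*(a^{-1}\delta)=(\delta a^{-1})*a,$$
every $a$ acts bijectively. Thus the group $B$ acts on $Y$.

### 3.3 Conclusion

Define
$$E:Y\to B/r(H),\qquad E(k,x)=\Delta^k\,r(x_1)r(x_2)\cdots\ r(H).$$
Equation (3) with $x=y=\delta$ gives $r(a)\Delta=\Delta\,r(\delta^{-1}a\delta)$. This identity and repeated use of (3) show that $E$ is $B$-equivariant, because the carries end in $H$.

The point $o=(0,(1,1,\dots))$ is fixed by $r(H)$, and $E(o)=r(H)$. By (4),
$$\Delta^kr(x_1)r(x_2)\cdots\ \cdot o=(k,x).$$
So $E$ is a bijection, with inverse $\beta\,r(H)\mapsto\beta\cdot o$.

The map $r$ is injective, since $r(a)\mapsto a$ defines a homomorphism $B\to G$. Also, in a greedy sequence, an entry in $H$ is followed only by entries in $H$. Hence each element of $B$ has exactly one expression
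$$\Delta^kr(x_1)\cdots r(x_m)\,r(h)\tag{6}$$
with $h\in H$ and $(x_1,\dots,x_m)$ a greedy sequence in $R\smallsetminus\{1\}$ that does not begin with $\delta$.

It remains to match (6) with the statement of Theorem B. The empty sequence and the sequences $(h)$ with $1\ne h\in H$ correspond to $m=0$. The other strongly greedy sequences are the nonempty greedy sequences with no entry in $H$. Pushing factors from $H$ to the right shows that each of these is strongly equivalent to exactly one sequence
$$(x_1,\dots,x_{m-1},x_mh),\qquad x_i\in R\smallsetminus\{1\},\quad h\in H.$$
Strong equivalence preserves greediness, because $\circ$ is an action and $h\circ\xi=h\xi$. It also preserves the coset $x_1H$. This proves the statement about $B$.

The same argument, with $X$ in place of $Y$ and without the factor $\Delta^k$, proves the statement about $B^+$. ∎

**Remark 3.** Krammer phrases his definitions with the moves
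$$(\dots,a,b*c,\dots)\to(\dots,a*b,c,\dots).$$
He calls two sequences strongly equivalent if each can be reached from the other. He calls a sequence greedy if every move leads to a strongly equivalent one.

Moves with $b\in H$ are reversible and generate our strong equivalence. No cycle contains a move with $b\notin H$. To see this, take the leftmost pair of positions $i,i+1$ where such a move occurs. Along the cycle, $x_1\cdots x_{i-1}$ stays in a fixed coset $gH$. By (2), $H$ acts on $G/H$ by order automorphisms. So $g^{-1}x_1\cdots x_iH$ never decreases and at some step increases strictly, which is impossible.

Finally, by (1), the possible $b$ at positions $i,i+1$ are those with $bH\le\partial x_i\wedge x_{i+1}H$. So both definitions agree with ours.

## 4. The presentation: proof of Theorem C

Let $G=\mathrm{GL}(n,\mathbb Z)$ with $n\ge2$, and let $M$ be the monoid presented by (R0)–(R3). A word $(x_1,\dots,x_m)$ is *minimal* if $x_1*\dots*x_m$ is defined. The empty word counts as minimal. Say that $g$ *flips* $v$ if $v$ and $vg$ have opposite signs. Put
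$$W_m=\{v:v_1=\dots=v_m=0\}.$$

The sign criterion of Section 2 gives the following rule.

**(F)** Suppose $a$ and $b$ map $W_m$ onto itself. If one of them flips only vectors in $W_m$, and the other flips none there, then $a*b$ is defined.

By (F), the two sides of (R2) and (R3) are minimal words with the same product. The same is true of (R0) and (R1). So $[x]\mapsto r(x)$ defines a homomorphism $M\to B^+$. By (PG2), applying a relation to a minimal word gives a minimal word with the same product. We use this without further mention.

The following analogue of Matsumoto's theorem supplies the inverse homomorphism $r(g)\mapsto[g]$, and so proves Theorem C.

**Proposition 4.** *Every $g\in G$ is the product of a minimal word in $S$, and all such words have the same value $[g]$ in $M$.*

*Proof.* We use induction on $n$. For $n=2$ we have $S=H_1=G$, and (R0) and (R1) suffice. Let $n\ge3$.

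Write $f_g(v)=(vg)_1$ for the leading form of $g$, which is its first column. Call a form *planar* if it depends only on $v_1$ and $v_2$. Put
$$Q=\{g:f_g=f_1\},\qquad G'=\operatorname{diag}\bigl(1,\mathrm{GL}(n-1,\mathbb Z)\bigr),\qquad G''=\operatorname{diag}\bigl(1,1,\mathrm{GL}(n-2,\mathbb Z)\bigr).$$
Then $f_g=f_{g'}$ if and only if $gQ=g'Q$. The group $Q$ contains $H_2,\dots,H_{n-1}$. Also $Q=U\rtimes G'$, where $U$ consists of the elements of $H$ that fix $W_1$ pointwise.

For distinct forms $f,f'$ there is a vector $v$ with $f(v)>0>f'(v)$, since the forms are opposite or linearly independent. Hence $g\in Q$ if and only if $N(g)\subset W_1$.

**Step 1.** *The proposition holds for $g\in Q$. Moreover, $[s_1]$ commutes with $[k]$ for $k\in G'$, and $[y]$ commutes with $[k]$ for $y\in G_1$ and $k\in G''$.*

Write $g=uk$ with $u\in U$ and $k\in G'$. The generating set of rank $n-1$ is $S\cap G'$. Its relations hold in $M$, and minimality means the same in $G'$ as in $G$. By induction, $k$ has minimal words in $S\cap G'$, all with the same value. So $g$ has a minimal word.

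Now take any minimal word for $g$. Since $N(g)\subset W_1$, all its prefixes lie in $Q$, and hence so do all its letters. By (R1), we can split each letter along $U\rtimes G'$ and move the factors from $U$ to the left. This gives $[u]$ followed by a minimal word for $k$ in $S\cap G'$. So the value depends only on $g$.

Splitting letters by (R1), we may take the word for $k\in G'$ to have letters in $H\cap G'$ and $G_2,\dots,G_{n-1}$. Similarly, by the case of rank $n-2$, each $k\in G''$ has a minimal word with letters in $H\cap G''$ and $G_3,\dots,G_{n-1}$. If $n=3$, we have $G''=\{1,s_3\}$ instead. The commutations now follow letter by letter from (R1)–(R3).

In particular, $[q][q']=[qq']$ whenever $q,q'\in Q$ and $q*q'$ is defined. Call $[x][q]$ a *short expression* for $g$ if $g=x*q$ with $x\in H_1$ and $q\in Q$.

**Step 2.** *If $f=f_g$ is planar, then $g$ has a short expression $[z][z^{-1}g]$ with $z\in G_1$. All short expressions for $g$ are equal in $M$.*

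Let $d>0$ generate the kernel of $f$ on $\mathbb Ze_1\oplus\mathbb Ze_2$. Choose a planar form $f'$ with $f'(d)=1$. Then $f,f'$ are the first two columns of an element $z\in G_1$.

This $z$ sends $md+w$ to $me_2+w$ for $m\in\mathbb Z$ and $w\in W_2$, so it flips nothing in $\ker f$. Thus $N(z)=\{v>0:f(v)<0\}$. Therefore $z\lesssim x$ for every $x$ with leading form $f$.

In particular, $g=z*(z^{-1}g)$ with $z^{-1}g\in Q$. If $[x][q]$ is any short expression for $g$, then $x=z*t$ with $t\in H_1\cap Q$. Hence
$$[x][q]=[z][t][q]=[z][z^{-1}g].$$

**Step 3.** *Suppose $g=q*y*q'$ with $q,q'\in Q$ and $y\in G_1$. If $f_g$ is planar, then $[q][y][q']$ equals a short expression for $g$.*

For $j\ge3$ we have $0=g_{j1}=q_{j2}\,y_{21}$.

If $y_{21}\ne0$, then $q$ is block upper triangular with blocks of sizes $2$ and $n-2$. By (F) with $m=2$, we have $q=t*k$ with $t\in H_1\cap Q$ and $k\in G''$. Step 1 gives
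$$[q][y][q']=[t][k][y][q']=[ty][kq'].$$

If $y_{21}=0$, then (F) with $m=1$ gives $y=s*t$ with $s\in\{1,s_1\}$ and $t\in G_1\cap Q$. Write $q=uk$ with $u\in U$ and $k\in G'$. Step 1 gives
$$[q][y][q']=[u][k][s][t][q']=[us][ktq'].$$

**Step 4.** *Every minimal word has value $[q][y][q']$ for some $q,q'\in Q$ and $y\in G_1$ with $q*y*q'$ defined.*

Since $H_1=G_1H$, we may assume that every letter outside $Q$ lies in $G_1$. Suppose there are at least two such letters. Then there is a factor $[x][q][y]$ with $x,y\in G_1\smallsetminus Q$ and $q\in Q$.

We claim that $f_{qy}$ is planar. The form $f_{x^{-1}}$ is planar and differs from $f_1$, so we can choose $v_1,v_2$ with $f_{x^{-1}}(v)>0>v_1$. If $f_{qy}$ were not planar, we could choose the remaining coordinates so that $f_{qy}(v)>0$. The vectors $vx^{-1},\ v,\ vqy$ would then have signs $+,-,+$. This contradicts minimality.

By Step 3, $[q][y]=[x'][q']$ with $x'\in H_1$ and $q'\in Q$. So $[x][q][y]=[xx'][q']$, which has fewer letters outside $Q$. Repeat until at most one is left.

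**Step 5.** *The proposition holds for every $g$.*

The order defined by $g$ restricts to a lexicographic order on $W_1$. Choose $c\in G'$ that defines the same order on $W_1$. Then $N(c)=N(g)\cap W_1$. So $g=c*g'$, where $g'$ flips nothing in $W_1$.

It follows that $f_{g'}(e_2+me_j)\ge0$ for all $m\in\mathbb Z$ and $j\ge3$, so $f_{g'}$ is planar. Step 2 gives
$$g=c*z*q_0,\qquad z\in G_1,\quad q_0\in Q.$$
Hence $g$ has a minimal word. Fix this decomposition.

By Step 4, any minimal word for $g$ has value $[q][y][q']$ with $g=q*y*q'$. Since $N(q)\subset N(g)\cap W_1=N(c)$, we have $c=q*k$ with $k\in Q$. The element $k*z*q_0=y*q'$ has the planar leading form $f_y$. Steps 3 and 2 give $[k][z][q_0]=[y][q']$. Therefore
$$[q][y][q']=[q][k][z][q_0]=[c][z][q_0],$$
which does not depend on the word. ∎

**Corollary 5** (Krammer's presentation). *The relations (R0), (R1), (R2) and (S3) also present $B^+$ and $B$.*

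*Proof.* The relations (S3) hold in $B^+$ by definition. So it suffices to derive (R3) from Krammer's relations.

If $j>i+2$ or $j<i-1$, then (R3) is a case of (R2), because $s_j\in G_{j-1}$ or $s_j\in G_j$ respectively. For $j=i+2$ and $j=i-1$, use (R0) and the following instances of (S3), whose products are defined by (F):
$$[x][s_{i+2}][1]=[s_{i+2}][x][1],\qquad [s_{i-1}][x][1]=[x][s_{i-1}][1].\qquad∎$$
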